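\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\LLL{{\mathcal L}}
\def\XXX{{\mathcal X}}
\def\sss{\mathrm{s}}
\def\HHH{\mathrm{H}}
\def\xx{\mathbf{x}}
\def\yy{\mathbf{y}}
\def\zz{\mathbf{z}}
\def\XX{\mathbf{X}}
\def\Kroot{K^\mathrm{root}}
\def\Kweight{K^\mathrm{wt}}
\def\ord{\mathrm{ord}}

\begin{document}

\title{Product formulas for valuations on cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{valuation of cones, product formula, complete intersection, toric variety, adjoint polynomial, linear extension}

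\begin{abstract}
The Laplace transform of a rational polyhedral cone is shown to be a quotient of products of linear forms exactly when finitely many translates of its toric variety form a complete intersection. For compressed cones the semigroup ring is then itself a complete intersection, and for cones over simplicial polytopes all such formulas are classified.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines when the valuation
$$
\sss(K;\xx):=\int_K e^{-\langle \xx,v\rangle}\,dv
$$
of a pointed rational polyhedral cone $K$ has a {\it product formula}. By this we mean that it is a quotient of two products of linear forms, with complex coefficients allowed. The question comes from two sums over the set $\LLL(P)$ of linear extensions of a poset $P$ on $\{1,\ldots,n\}$:
$$
\begin{aligned}
\Psi_P(\xx)&:=\sum_{w\in\LLL(P)} w\left(\frac{1}{(x_1-x_2)\cdots(x_{n-1}-x_n)}\right),\\
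\Phi_P(\xx)&:=\sum_{w\in\LLL(P)} w\left(\frac{1}{x_1(x_1+x_2)\cdots(x_1+\cdots+x_n)}\right).
\end{aligned}
$$
Boussicault, F\'eray, Lascoux and Reiner \cite{BFLR} recognized these as the valuations of two cones $\Kroot_P$ and $\Kweight_P$. They traced the known product formulas, such as Greene's \cite{Greene} for strongly planar posets, to one mechanism. If the semigroup ring of $K$ is a complete intersection, with generators of degrees $u_i$ and relations of degrees $\delta_j$, then
\begin{equation}\label{product}
\sss(K;\xx)=\frac{\prod_j\langle\xx,\delta_j\rangle}{\prod_i\langle\xx,u_i\rangle}.
\end{equation}
We prove a converse for all rational cones: every product formula comes from a complete intersection. Here are the three main results.

\subsection{Arbitrary cones}

Throughout, $L$ is a lattice of rank $d$ in a $d$-dimensional real vector space $V$. The cone $K\subset V$ is pointed and is spanned by nonzero vectors $u_1,\ldots,u_N$ that generate $L$ as a group. Every pointed rational cone has this form for a suitable $L$ in its linear span. The $u_i$ need not lie on extreme rays. Put
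$$
c:=N-d,\qquad K_I:=\RR_+\{u_i:i\in I\}\quad\text{for }I\subseteq[N]:=\{1,\ldots,N\}.
$$
Grade $S:=\CC[U_1,\ldots,U_N]$ by $\deg U_i=u_i$; {\it homogeneous} always refers to this $L$-grading. Let $\XXX\subseteq\CC^N$ be the toric variety whose coordinate ring is the semigroup ring of $\NN\{u_1,\ldots,u_N\}$. It has codimension $c$. A {\it translate} of $\XXX$ is its image under an invertible diagonal matrix.

\vskip.1in\noindent
{\bf Theorem A.} {\it The following are equivalent.
\begin{enumerate}
\item[(i)] The cone $K$ has a product formula.
\item[(ii)] There are homogeneous $f_1,\ldots,f_c$ such that $S/(f_1,\ldots,f_c)$ is a reduced complete intersection whose irreducible components are all translates of $\XXX$.
\item[(iii)] There are nonzero $\delta_1,\ldots,\delta_c$ in $K\cap L$, repetitions allowed, such that for every $I\subsetneq[N]$ the cone $K_I$ contains at least $|I|-d+1$ of them.
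\end{enumerate}
In this case \eqref{product} holds up to a positive constant, both for the vectors $\delta_j$ in {\rm(iii)} and for the degrees of the $f_j$ in {\rm(ii)}.}
\vskip.1in

In particular, the linear forms in a product formula are automatically rational. The translates in (ii) cannot be dispensed with; see Example~\ref{curve-example}.

\subsection{Compressed cones}

Call $K$, with its generators $u_i$, {\it compressed} if it is defined by inequalities $h\geq0$ in which each linear function $h$ takes only the values $0$ and $1$ on the $u_i$. This class contains $\Kroot_P$ and $\Kweight_P$. It also contains the cones over compressed lattice polytopes \cite{Sullivant}, such as order polytopes, Birkhoff polytopes, and stable set polytopes of perfect graphs. For these cones no translates are needed. Write $\HHH(K;\XX):=\sum_{v\in K\cap L}\XX^v$.

\vskip.1in\noindent
{\bf Theorem B.} {\it For a compressed cone $K$, the following are equivalent.
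\begin{enumerate}
\item[(i)] The cone $K$ has a product formula.
\item[(ii)] The ring $\CC[K\cap L]$ is a complete intersection.
\item[(iii)] The series $\HHH(K;\XX)$ is a finite product of factors $(1-\XX^v)^{\pm1}$.
\end{enumerate}}

\subsection{Cones over simplicial polytopes}

Say that $K_1+K_2$ is a {\it gluing} of the cones $K_1,K_2$ if their linear spans meet in a single line $\RR\delta$, with $\delta$ in $K_1\cap K_2$. Call a cone {\it glued} if it can be built from simplicial cones by repeated gluing.

\vskip.1in\noindent
{\bf Theorem C.} {\it Suppose that every proper face of $K$ is simplicial. Then $K$ has a product formula if and only if it is glued.}
\vskip.1in

The cones in Theorem B that have product formulas are also glued, by the structure theorem of Fischer, Morris and Shapiro \cite{FMS} for complete intersection semigroups. We have not proved that gluing accounts for every cone in Theorem A; see Question~\ref{question}.

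\subsection{The geometric perspective of adjoints}

The numerator of $\sss(K;\xx)$ is Warren's {\it adjoint polynomial} \cite{Warren}, which is also the numerator of the canonical form of the dual cone \cite{Gaetz}. Thus Theorem A says when the adjoint hypersurface of a rational polytope is a union of hyperplanes, and Theorem C lists the simple rational polytopes for which this happens. Our starting point, Proposition~\ref{pole-prop}, is a version of the vanishing of adjoints along residual arrangements studied by Kohn and Ranestad \cite{KohnRanestad}. For adjoints from the viewpoint of intersection theory, see Aluffi \cite{Aluffi} and Li \cite{Li}.

\subsection{The algebraic perspective of complete intersections}

Boussicault and F\'eray \cite{BF} gave a sufficient condition for the numerator of $\Psi_P$ to factor, and asked for necessary ones. F\'eray and Reiner \cite{FR} determined when the semigroup ring of $\Kweight_P$ is a complete intersection, and Csar \cite{Csar} studied analogues for signed posets. In the direction from formulas to rings, Borz\`i and D'Al\`i \cite{BorziDAli} showed that a Koszul algebra with cyclotomic Hilbert series is a complete intersection. Theorem A has no Koszul hypothesis, and it uses only the leading term of the Hilbert series.

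The method is to guess the degrees of the equations from the product formula, and then to choose the equations generically. Generic sparse equations were studied by Eisenbud and Sturmfels \cite{EisenbudSturmfels}, and condition (iii) of Theorem A resembles a criterion of Bihan and Soprunov \cite{BihanSoprunov} for equality of mixed volumes. Katsabekis, Morales and Thoma \cite{KMT} used the minimal non-faces of a cone to bound the number of its homogeneous equations from below. We use similar subcones to show that equations exist.

\section{Cones and valuations}

\subsection{A review of the valuation}

Normalize Lebesgue measure so that $L$ has covolume one, and write $v(\xx)$ for $\langle\xx,v\rangle$. We use the following standard facts; see \cite[\S2]{BFLR}. The function $\sss(K;\xx)$ is rational and additive over triangulations, and it extends to a valuation that vanishes on cones containing a line. A simplicial cone with generators $v_1,\ldots,v_d$ has valuation $|\det(v_1,\ldots,v_d)|/\prod_i v_i(\xx)$. Finally, after the substitution $\XX^v=e^{-v(\xx)}$, the term of lowest degree in $\HHH(K;\XX)$ is $\sss(K;\xx)$.

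Triangulating $K$ by cones spanned by the $u_i$ shows that
$$
A(\xx):=\sss(K;\xx)\prod_{i=1}^N u_i(\xx)
$$
is a homogeneous polynomial of degree $c$. Its coefficients are integers in the coordinates given by a basis of $L$. The cone has a product formula exactly when $A$ is a constant times a product of $c$ linear forms.

\subsection{Poles along subspaces}

Let $W$ be a subspace spanned by some of the $u_i$, and let $N(W)$ count the indices $i$ with $u_i\in W$. Use an inner product to identify $V^*$ with $W\oplus W^\perp$. Given a nonzero rational function, substitute $\xx=\lambda\yy+\zz$ with $\yy\in W$ and $\zz\in W^\perp$, and expand in $\lambda$. Denote the lowest exponent by $\ord_W$, and call its coefficient the {\it leading form}. A nonzero linear form $v(\xx)$, with $v$ in $V_\CC$, has order $1$ if $v\in W_\CC$ and order $0$ otherwise.

\begin{proposition}\label{pole-prop}
One has $\ord_W\sss(K;\xx)\geq-\dim W$, with equality if and only if $F:=K\cap W$ is a face of $K$. In that case the leading form is a positive constant times $\sss(F;\yy)\,\sss(K/F;\zz)$, where $K/F$ is the image of $K$ in $V/W$.
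\end{proposition}

\begin{proof}
Put $m:=\dim W$, let $\bar K$ be the image of $K$ in $V/W$, and triangulate $K$. A maximal cone of the triangulation has at most $m$ generators in $W$, which gives the inequality. It contributes to the coefficient of $\lambda^{-m}$ only if it has an $m$-dimensional face $\tau\subseteq W$.

Fix such a $\tau$. The tangent cone of $K$ at a relative interior point of $\tau$ is $K+W$. Hence the maximal cones containing $\tau$ project to a triangulation of $\bar K$. Up to the normalization of measures, the coefficient of $\lambda^{-m}$ is therefore
$$
\sum_\tau\sss(\tau;\yy)\cdot\sss(\bar K;\zz).
$$
If $\bar K$ is pointed, then a linear function that is positive on $\bar K\setminus\{0\}$ exposes $F$ as a face of $K$. So if $F$ is not a face, then $\bar K$ contains a line and the coefficient vanishes. If $F$ is a face, then $\bar K$ is pointed and the cones $\tau$ triangulate $F$.
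\end{proof}

\begin{corollary}\label{count-cor}
Suppose that $A$ is proportional to $\prod_{j=1}^c\delta_j(\xx)$, with $\delta_j\in V_\CC$. Then
$$
\#\{j:\delta_j\in W_\CC\}\ \geq\ N(W)-\dim W,
$$
with equality if and only if $K\cap W$ is a face. Moreover, $K/F$ has a product formula for every face $F$.
\end{corollary}

\begin{proof}
The left side minus $N(W)$ is $\ord_W\sss(K;\xx)$. For the last assertion, the leading form of a linear form is a linear form in $\yy$ alone or in $\zz$ alone.
\end{proof}

\subsection{Orbits and multidegrees}

The torus $T:=\mathrm{Hom}(L,\CC^*)$ acts on $\CC^N$ with weights $u_1,\ldots,u_N$. The translates of $\XXX$ are the closures of its orbits in $(\CC^*)^N$. Let $O_I$ be the set of points whose nonzero coordinates are exactly those indexed by $I$. Two properties will be needed.
\begin{enumerate}
\item[(O1)] Each orbit in $O_I$ has dimension $\dim K_I$.
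\item[(O2)] If $F$ is a face of $K_I$, then the closure of each orbit in $O_I$ meets $O_J$, where $J:=\{i\in I:u_i\in F\}$.
\end{enumerate}
For (O2), take the limit along a one-parameter subgroup that exposes $F$.

\begin{proposition}\label{multidegree-prop}
Let $f_1,\ldots,f_c$ be homogeneous, of degrees $\delta_1,\ldots,\delta_c$, and suppose that their zero set is a nonempty finite union of translates of $\XXX$. Then
$$
\prod_{j=1}^c\delta_j(\xx)=\kappa\,A(\xx),
$$
where $\kappa$ is the number of translates, counted with their multiplicities in $S/(f_1,\ldots,f_c)$. This holds over any algebraically closed field.
\end{proposition}

\begin{proof}
Write the Hilbert series of a finitely generated graded $S$-module of dimension at most $d$ over the denominator $\prod_i(1-\XX^{u_i})$. Its {\it multidegree} is the part of degree $c$ in the numerator, after substituting $\XX^v=e^{-v(\xx)}$. It vanishes on modules of smaller dimension, and it is additive over the $d$-dimensional components, counted with multiplicity \cite[\S8.5]{MillerSturmfels}.

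The $f_j$ cut out a set of codimension $c$, so they form a regular sequence. Their quotient therefore has multidegree $\prod_j\delta_j(\xx)$. The semigroup ring of $K\cap L$ has multidegree $A$. The coordinate ring of $\XXX$ is a subring with the same field of fractions, so the quotient of the two has dimension less than $d$. Hence $\XXX$ and each of its translates have multidegree $A$.
\end{proof}

\section{Generic equations and Theorem A}

\subsection{Generic equations}

Fix nonzero $\delta_1,\ldots,\delta_c$ in $\NN\{u_1,\ldots,u_N\}$. Let $f_j$ be a generic linear combination of all monomials of degree $\delta_j$, and let $Y\subseteq\CC^N$ be the scheme defined by the $f_j$. It is stable under $T$ and contains the origin. Put
$$
n(I):=\#\bigl\{j:\delta_j\in\NN\{u_i:i\in I\}\bigr\}.
$$

\begin{lemma}\label{generic-lemma}
Each $Y\cap O_I$ is either empty or smooth of pure dimension $|I|-n(I)$. If $Y\cap O_I$ has dimension less than $d$ for all $I\neq[N]$, then the $f_j$ satisfy condition {\rm(ii)} of Theorem A.
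\end{lemma}

\begin{proof}
If $j$ is not counted by $n(I)$, then $f_j$ vanishes identically on $O_I$. Otherwise some monomial of $f_j$ vanishes nowhere on $O_I$, so $f_j$ is a generic member of a linear system without base points there. Bertini's theorem gives the first assertion.

Every irreducible component of $Y$ has dimension at least $N-c=d$. Under the hypothesis, every component therefore meets $O_{[N]}$. Since $n([N])=c$, the scheme $Y\cap O_{[N]}$ is smooth of dimension $d$. Its components are stable under $T$, so by (O1) they are single orbits. Thus $Y$ is a complete intersection whose components are translates of $\XXX$. It is Cohen--Macaulay and generically reduced, and hence reduced.
\end{proof}

\subsection{The main step}

Let $W_I$ be the linear span of $K_I$, and call $I$ {\it full} if $K_I=K\cap W_I$. Corollary~\ref{count-cor} places linear factors in subspaces, whereas writing down monomials requires vectors in cones. The two agree for full sets. The next proposition shows that full sets are the only ones that need to be checked.

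\begin{proposition}\label{main-prop}
Suppose that every full set $I$ satisfies
\begin{equation}\label{hypothesis}
n(I)\geq N(W_I)-\dim W_I,\quad\text{strictly unless $K_I$ is a face of $K$.}
\end{equation}
If $Y\cap O_I$ is nonempty, then $I=\{i:u_i\in F\}$ for some face $F$ of $K$, and $Y\cap O_I$ has dimension $\dim F$. Consequently the $f_j$ satisfy condition {\rm(ii)} of Theorem A.
\end{proposition}

\begin{proof}
We first show that $K_I$ is a face whenever $Y\cap O_I$ is nonempty. If not, choose a counterexample $I$ that is minimal under inclusion. By (O2) and minimality, every proper face of $K_I$ is a face of $K$.

We claim that $I$ is full. Otherwise take $p$ in $(K\cap W_I)\setminus K_I$, and take $q$ in the relative interior of $K_I$. The open segment from $q$ to $p$ meets a proper face $F$ of $K_I$. Since $F$ is a face of $K$ and both endpoints lie in $K$, both lie in $F$. This is impossible for $q$, which proves the claim.

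Now \eqref{hypothesis} applies to $I$ with strict inequality, and Lemma~\ref{generic-lemma} gives
$$
\dim(Y\cap O_I)=|I|-n(I)\leq N(W_I)-n(I)<\dim K_I.
$$
But $Y\cap O_I$ contains an orbit, so this contradicts (O1).

Thus $Y\cap O_I\neq\varnothing$ implies that $K_I$ is a face $F$. In particular $I$ is full, and
$$
\dim F\leq\dim(Y\cap O_I)=|I|-n(I)\leq N(W_I)-n(I)\leq\dim F.
$$
Equality holds throughout, so $I$ contains all indices $i$ with $u_i\in F$. If $I\neq[N]$, then $F$ is a proper face and $\dim F<d$. Lemma~\ref{generic-lemma} completes the proof.
\end{proof}

\subsection{Proof of Theorem A}

Any nonzero $\delta$ in $K\cap L$ has a positive multiple that lies in $\NN\{u_i:i\in I\}$ for every $I$ with $\delta\in K_I$. Call such a multiple {\it sufficiently divisible}.

\vskip.05in\noindent
{\it (i) implies (ii).} Let $A$ be proportional to $\prod_j\gamma_j(\xx)$, with $\gamma_j\in V_\CC$. Let $Z_j\subseteq V$ be the smallest rational subspace whose complexification contains $\gamma_j$.

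We claim that $Z_j\cap K\neq\{0\}$. Otherwise some real $\xx$ vanishes on $Z_j$ and is positive on $K\setminus\{0\}$. Then $\gamma_j(\xx)=0$. On the other hand $A(\xx)>0$, because the integral $\sss(K;\xx)$ and all the $u_i(\xx)$ are positive. This proves the claim.

Choose a nonzero, sufficiently divisible $\delta_j$ in $Z_j\cap K\cap L$. If $I$ is full and $\gamma_j\in(W_I)_\CC$, then $Z_j\subseteq W_I$. Hence $\delta_j$ lies in $K\cap W_I=K_I$, and $j$ is counted by $n(I)$. So Corollary~\ref{count-cor} implies \eqref{hypothesis}, and Proposition~\ref{main-prop} gives (ii).

\vskip.05in\noindent
{\it (ii) implies (iii).} Put $\delta_j:=\deg f_j$. For $I\neq[N]$, each translate of $\XXX$ meets the coordinate subspace $\CC^I$ in a nonempty set of dimension at most $d-1$. Hence at least $|I|-d+1$ of the $f_j$ do not vanish identically on $\CC^I$. Their degrees lie in $K_I$.

\vskip.05in\noindent
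{\it (iii) implies (ii).} Replace the $\delta_j$ by sufficiently divisible multiples. Then $|I|-n(I)\leq d-1$ for all $I\neq[N]$, and Lemma~\ref{generic-lemma} applies.

\vskip.05in\noindent
Finally, Proposition~\ref{multidegree-prop} shows that (ii) implies (i), and it proves the last assertion of the theorem. \qed

\vskip.1in
By unique factorization, the linear factors of $A$ can thus be represented by vectors in $K\cap L$. The proof also sharpens condition (iii).

\begin{corollary}\label{hall-cor}
Let $A$ be proportional to $\prod_j\delta_j(\xx)$, with $\delta_j\in K\cap L$. If $K_I$ is not a face of $K$, then it contains at least $|I|-\dim K_I+1$ of the $\delta_j$.
\end{corollary}

\begin{proof}
Take the $\delta_j$ sufficiently divisible, so that Proposition~\ref{main-prop} applies. The nonempty set $Y\cap\CC^I$ is defined in $\CC^I$ by $n(I)$ equations, so it has dimension at least $|I|-n(I)$. By that proposition, its dimension is at most $\dim F$ for some face $F$ of $K$ contained in $K_I$. Since $F$ is the intersection of $K$ with its span and $F\neq K_I$, one has $\dim F<\dim K_I$.
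\end{proof}

\begin{example}\label{curve-example}
Let $K=\RR_+$ with generators $3,4,5$. Then $\sss(K;x)=1/x$ and $A=60x^2$. The monomial curve $\XXX$ is well known not to be a complete intersection. However, the equations
$$
U_1^4=U_2^3,\qquad U_1^5=U_3^3
$$
cut out three translates of it, in agreement with $12x\cdot15x=3A$.
\end{example}

\section{Application: compressed cones and Theorem B}

For compressed cones there is no need to pass to multiples of the $\delta_j$.

\begin{lemma}\label{compressed-lemma}
If $K$ is compressed and $I$ is full, then $K_I\cap L=\NN\{u_i:i\in I\}$.
\end{lemma}

\begin{proof}
Choose finitely many inequalities $h\geq0$ defining $K$ as in the definition. Each $h$ takes integer values on $L$. Write a nonzero $p$ in $K_I\cap L$ as $\sum_{i\in I}a_iu_i$ with all $a_i\geq0$, and choose $i$ with $a_i>0$. Whenever $h(u_i)=1$, one has $h(p)>0$ and hence $h(p)\geq1$. So $p-u_i$ lies in $K\cap W_I\cap L=K_I\cap L$. Since $K$ is pointed, some $h$ has $h(u_i)=1$, and we can use induction on $\sum_hh(p)$.
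\end{proof}

\begin{proof}[Proof of Theorem B]
The implications from (ii) to (iii) and from (iii) to (i) are in \cite[\S\S2.4--2.5]{BFLR}. Assume (i). By Theorem A, the polynomial $A$ is proportional to $\prod_j\delta_j(\xx)$ for vectors $\delta_j$ in $K\cap L$, which we now take to be {\it primitive}.

Lemma~\ref{compressed-lemma} and Corollary~\ref{count-cor} show that \eqref{hypothesis} holds for these $\delta_j$. By Proposition~\ref{main-prop}, generic equations of these degrees define a reduced union of $\kappa$ translates of $\XXX$. By Proposition~\ref{multidegree-prop},
$$
\prod_j\delta_j(\xx)=\kappa\,A(\xx).
$$
The left side is a primitive polynomial by Gauss's lemma, and $A$ has integer coefficients. Hence $\kappa=1$. After rescaling the variables, the $c$ equations generate the ideal of $\XXX$. Its coordinate ring is $\CC[K\cap L]$, by Lemma~\ref{compressed-lemma} with $I=[N]$.
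\end{proof}

We now return to the two linear extension sums.

\begin{corollary}
For connected $P$, the sum $\Psi_P$ has a product formula if and only if $\CC[t_it_j^{-1}:i<_Pj]$ is a complete intersection. For any $P$, the sum $\Phi_P$ has a product formula if and only if $P$ is a forest with duplications in the sense of \cite{FR}.
\end{corollary}

\begin{proof}
We use the descriptions of the two cones in \cite[\S3 and \S5]{BFLR}. The cone $\Kroot_P$ is spanned by the vectors $e_i-e_j$ with $i<_Pj$. Inside the hyperplane $\sum_ix_i=0$, it is defined by $\sum_{i\in J}x_i\geq0$, where $J$ runs over the order ideals of $P$. The cone $\Kweight_P$ is defined by $x_i\geq0$ for all $i$ and by $x_i-x_j\geq0$ for $i<_Pj$. It is spanned by the characteristic vectors of the connected order ideals.

In both cases the defining functions take only the values $0$ and $1$ on the generators, so Theorem B applies. By \cite[Theorem 1.3]{FR}, the semigroup ring of $\Kweight_P$ is a complete intersection exactly when $P$ is a forest with duplications.
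\end{proof}

\section{Gluing and Theorem C}

In this section $u_1,\ldots,u_N$ lie on the extreme rays of $K$, one on each. The valuation of a cone of smaller dimension is computed in its linear span.

\subsection{Glued cones}

The following standard computation shows that all glued cones have product formulas.

\begin{proposition}\label{gluing-prop}
If the pointed cone $K_1+K_2$ is a gluing along $\delta$, then its valuation is a positive constant times $\delta(\xx)\,\sss(K_1;\xx)\,\sss(K_2;\xx)$.
\end{proposition}

\begin{proof}
Let $K_i^\circ$ consist of the points $p$ in $K_i$ such that $p-t\delta\notin K_i$ for all $t>0$. Then $K_i$ is the disjoint union of the half-lines $p+\RR_+\delta$ for $p$ in $K_i^\circ$. The spans of $K_1$ and $K_2$ meet only in $\RR\delta$. Hence $K_1+K_2$ is the disjoint union of the half-lines $p_1+p_2+\RR_+\delta$ for $p_i$ in $K_i^\circ$. Integrating first along these half-lines gives $\sss(K_i;\xx)=b_i(\xx)/\delta(\xx)$, where $b_i$ is an integral over $K_i^\circ$. In the same way, the valuation of $K_1+K_2$ is a positive constant times $b_1(\xx)b_2(\xx)/\delta(\xx)$.
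\end{proof}

\subsection{Polygons}

\begin{lemma}\label{polygon-lemma}
A three-dimensional cone with a product formula has at most four extreme rays.
\end{lemma}

\begin{proof}
Pass to a cross-section, which is an $N$-gon, and assume $N\geq4$. By Theorem A and Corollary~\ref{count-cor}, the $N-3$ linear factors of $A$ give points in the interior of the polygon, and every diagonal contains one of them.

The $N-3$ diagonals at a given vertex have disjoint interiors. So each of the $N-3$ points lies on a diagonal from every vertex. The diagonals through one such point therefore pair off all the vertices and cross one another. Hence each of them has equally many vertices on its two sides. This applies to every diagonal, including one that cuts off a single vertex, so $N=4$.
\end{proof}

\subsection{Merging blocks}

We use one result on polytopes: {\it a simple polytope whose two-dimensional faces are all triangles or quadrilaterals is combinatorially equivalent to a product of simplices} \cite[Proposition 4.5]{Wiemeler}. The merging procedure below is in the spirit of Delorme's work \cite{Delorme} on numerical semigroups.

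\begin{proof}[Proof of Theorem C]
One direction is Proposition~\ref{gluing-prop}. For the other, suppose that $K$ has a product formula, with linear factors $\delta_1,\ldots,\delta_c$ in $K\cap L$. We may assume that $K$ is not simplicial, so $d\geq3$.

A cross-section $Q$ of the dual cone is a simple polytope of dimension $d-1$ with $N$ facets. Its two-dimensional faces are dual to the three-dimensional cones $K/F$. By Corollary~\ref{count-cor} and Lemma~\ref{polygon-lemma}, they are triangles or quadrilaterals. Hence $Q$ is combinatorially a product of simplices, and counting facets shows that there are $c+1$ factors. In terms of $K$, the set $[N]$ is partitioned into $c+1$ {\it blocks}, and a set of generators lies in a proper face exactly when it contains no whole block.

For a union of blocks $E$, let $b(E)$ be the number of blocks in it, and put $\nu(E):=|E|-\dim W_E$. For disjoint $E,E'$ one has
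\begin{equation}\label{nullity}
\nu(E\cup E')=\nu(E)+\nu(E')+\dim(W_E\cap W_{E'}).
\end{equation}
Starting from the partition into blocks, we merge two parts at a time, keeping $\nu(E)\geq b(E)-1$ for every part $E$.

Suppose that at least two parts remain, and let $E$ be one of them. The cone $K_E$ is not a proper face, because $E$ contains a block. It is not $K$, because it omits an extreme ray. By Corollary~\ref{hall-cor}, it contains at least $\nu(E)+1\geq b(E)$ of the $\delta_j$. The numbers $b(E)$ add up to $c+1$, while there are only $c$ vectors $\delta_j$. So some $\delta_j$ lies in $K_E\cap K_{E'}$ for two different parts $E,E'$. Merge these two parts. By \eqref{nullity}, the required inequality persists.

After $c$ merges one part remains. Repeated use of \eqref{nullity} expresses $\nu([N])=c$ as the sum of the numbers $\nu$ of the blocks and of $c$ positive terms $\dim(W_E\cap W_{E'})$. Therefore every block is linearly independent, and each of these intersections is the line through the chosen $\delta_j$. Every merge is thus a gluing.
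\end{proof}

\begin{example}
Let $K$ be the cone over a rational polytope that is combinatorially an octahedron. The blocks are its three diagonals, and the proof shows that a product formula forces two of them to meet. Conversely, if two diagonals meet, then they span a quadrilateral that the third one crosses, and $K$ is glued. So the quadratic numerator of $\sss(K;\xx)$ splits exactly when two diagonals meet.
\end{example}

\begin{example}
A single linear factor is not enough. Let $K$ be the cone over a centrally symmetric lattice hexagon, centered on the $x_0$-axis. Then $\sss(K;x_0,x_1,x_2)$ is even in $(x_1,x_2)$ and homogeneous of degree $-3$, so it vanishes at $x_0=0$. By Lemma~\ref{polygon-lemma}, the remaining quadratic factor of its numerator is irreducible.
\end{example}

\section{Set-theoretic complete intersections}

Proposition~\ref{multidegree-prop} does not require the equations to be reduced. Theorems B and C therefore also restrict the set-theoretic equations of toric varieties.

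\begin{corollary}
Suppose that, over some algebraically closed field, $\XXX$ is the zero set of $c$ homogeneous polynomials. If $K$ is compressed, then the ideal of $\XXX$ is generated by $c$ elements. If every proper face of $K$ is simplicial, then $K$ is glued.
\end{corollary}

\begin{proof}
By Proposition~\ref{multidegree-prop}, the cone $K$ has a product formula. Apply Theorems B and C, recalling that the minimal number of generators of a toric ideal does not depend on the field.
\end{proof}

The equations constructed for Theorem A are generic, and so they are usually not binomials. This leaves the following question open outside the cases covered by Theorems B and C.

\begin{question}\label{question}
Is every rational cone with a product formula glued?
\end{question}

\end{document}
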